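\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
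\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Gm}{{\mathbb{G}_\mathrm{m}}}
\newcommand{\Derlog}{\mathrm{Der}(-\log D)}

\title[Irreducible linear free divisors]{Homogeneous vector bundles and the classification of irreducible linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{linear free divisor} is a reduced hypersurface $D$ in a complex vector space $V$ whose logarithmic vector fields have a basis of linear vector fields. Its complement is an orbit of a connected group $G\subseteq\GL(V)$, which need not be reductive. Granger, Mond and Schulze classified the irreducible linear free divisors with $G$ reductive, and Pike asked whether there are others. We prove that there are none. This follows from a structure theorem valid for every linear free divisor: after deleting all components but a suitable one, $V$ becomes a homogeneous vector bundle over $G/L$ with $L$ reductive.

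The classification of irreducible linear free divisors is thereby complete. Apart from the origin in $\C$, they correspond to the solutions of three Markov-type equations, and we show that all of them satisfy the logarithmic comparison theorem. In contrast, linear free divisors with two components occur in continuous families in every dimension at least $5$. We also disprove a conjecture of Pike on additive relative invariants.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{linear free divisor} is a reduced hypersurface $D$ in an $n$-dimensional complex vector space $V$ such that the module of vector fields tangent to $D$ has a basis of linear vector fields. The connected group $G$ of linear maps preserving $D$ then has dimension $n$ and acts transitively on $V\setminus D$. These hypersurfaces were introduced by Buchweitz and Mond \cite{BM}. Two basic problems, posed in \cite[\S1]{GMS}, are to find the representations that give rise to them, and to decide which of them satisfy the logarithmic comparison theorem. Much of what is known assumes that $G$ is reductive. Under that assumption, Granger, Mond and Schulze \cite{GMS} deduced from the tables of Sato and Kimura \cite{SK} that there are four irreducible linear free divisors up to castling. Those tables do not cover non-reductive groups, and linear free divisors with non-reductive group are plentiful (e.g., \cite{GMNS,DP}).

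Pike \cite{Pike} proved, for arbitrary $G$, that $D$ has $\dim(G/[G,G])$ irreducible components. Hence $D$ is irreducible exactly when $G$ is the product of the scalars and a perfect group. He asked whether this perfect group can have a nontrivial unipotent radical \cite[Remark 5.21]{Pike}. In this paper we show that it cannot, and we solve both of the problems above for irreducible divisors.

Our main tool applies to every linear free divisor. We prove that the components $D_1,\ldots,D_r$ of $D$ can be numbered so that there is a $G$--equivariant isomorphism
\begin{equation}
\label{eqn:bundle}
V\setminus(D_2\cup\cdots\cup D_r)\;\cong\;G\times_L E,
\end{equation}
where $L$ is a reductive subgroup of $G$ and $E$ is an irreducible representation of $L$ (Theorem \ref{thm:structure}). If $r=1$, then \eqref{eqn:bundle} maps $V$ equivariantly onto $G/L$. Since $G$ fixes the origin, this forces $G=L$.

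We proceed as follows. In \S\ref{sec:lfds} we recall the known results that we need. In \S\ref{sec:affine} we prove a version of \eqref{eqn:bundle} for groups of affine transformations, which is the generality required by our induction. We pass repeatedly to a quotient space and to the action of an isotropy group on a fiber. This device is standard for prehomogeneous vector spaces \cite{SK}, and the resulting block triangular Saito matrices were used by Damon and Pike \cite{DP} to construct free divisors. The additional observation is that, when the discriminant is reduced, the process ends in an open subset that is \emph{affine}. Its complement can therefore have no components of codimension greater than one.

In \S\ref{sec:main} we deduce \eqref{eqn:bundle} and answer Pike's question (Theorem \ref{thm:irreducible}). In fact, $G$ is reductive as soon as the linear symmetries of $D$ permute its components transitively (Corollary \ref{cor:transitive}).

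In \S\ref{sec:irreducible} we list all irreducible linear free divisors, without repetition (Theorem \ref{thm:classification}). There are exactly ten in dimensions up to $1000$. We then prove that all irreducible linear free divisors are locally weakly quasihomogeneous, so that they satisfy the logarithmic comparison theorem (Theorem \ref{thm:lct}). This had been conjectured for all linear free divisors in \cite{GMNS}, but del Valle Rodr\'iguez \cite{dV} has shown that it can fail.

In \S\ref{sec:examples} we give examples. The principal one is a continuous family of pairwise non-isomorphic linear free divisors with two components, in each dimension $n\geq5$. Thus no discrete list can extend ours to two components, and we do not attempt a classification of reducible divisors. The last example disproves \cite[Conjecture 3.16]{Pike}.

\section{Linear free divisors}
\label{sec:lfds}

All varieties and algebraic groups are complex, and all groups are linear algebraic. For a group $K$, we write $K^0$ for its identity component, $\fk$ for its Lie algebra, and $K_x$ for the isotropy group of a point $x$. We allow reductive groups to be disconnected. Every $K$, connected or not, has a \emph{Levi decomposition} $K=R\rtimes L$ with $R$ the unipotent radical and $L$ reductive \cite[Theorem VIII.4.3]{Hochschild}. A \emph{hypersurface} is a nonempty closed subset of pure codimension one.

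\subsection{The group of a linear free divisor}

Let $V$ be a vector space of dimension $n\geq1$ and $D\subset V$ a reduced hypersurface. Let $\Derlog$ be the sheaf of vector fields preserving the ideal of $D$. Let $\GL(V)_D$ be the group of linear automorphisms of $V$ preserving $D$, and put $G=(\GL(V)_D)^0$. We call $G$ \emph{the group of $D$}, and say that $D$ is \emph{reductive} if $G$ is.

\begin{theorem}[{\cite[(1.8), (1.9)]{Saito}, \cite[\S2]{GMNS}}]
\label{thm:saito}
Let $X_1,\ldots,X_n$ be a basis of a Lie subalgebra of $\gl(V)$, and suppose that
\[
f(v)=\det(X_1v,\ldots,X_nv)
\]
is nonzero and reduced. Then $D=\{f=0\}$ is a linear free divisor, the vector fields $v\mapsto X_iv$ are a basis of $\Derlog$ at every point, and the $X_i$ are a basis of $\g$. Every linear free divisor arises in this way.
\end{theorem}

The number of components is determined by the group.

\begin{theorem}[{\cite[Theorem 5.8, Corollary 5.20]{Pike}}]
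\label{thm:pike}
A linear free divisor $D$ has $\dim(G/[G,G])$ irreducible components. It is irreducible if and only if $(G\cap\SL(V))^0$ is perfect.
\end{theorem}

\subsection{Castling}

Let $H$ be a connected semisimple group acting irreducibly, with finite kernel, on a space $U$ of dimension $d$, and let $1\leq j<d$. The representations
\begin{equation}
\label{eqn:castling}
\big(H\times\GL_j,\ \Hom(\C^j,U)\big)
\quad\text{and}\quad
\big(H\times\GL_{d-j},\ \Hom(\C^{d-j},U^*)\big)
\end{equation}
are \emph{castling transforms} of each other \cite[\S2]{SK}. We identify two representations if their images are conjugate, and call them \emph{castling equivalent} if they are joined by a chain of castling transforms.

\begin{theorem}[{\cite[Proposition 2.10, Theorem 2.11]{GMS}}]
\label{thm:gms}
A representation has as its image the group of an irreducible reductive linear free divisor if and only if its image is that of a representation castling equivalent to one of
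\begin{gather*}
(\GL_1,\ \C),\qquad (\GL_2,\ \Sym^3\C^2),\\
(\SL_3\times\GL_2,\ \Sym^2\C^3\otimes\C^2),\qquad
(\SL_5\times\GL_4,\ \Lambda^2\C^5\otimes\C^4).
\end{gather*}
\end{theorem}

\section{Affine actions}
\label{sec:affine}

\subsection{The discriminant}

Let a group $K$, possibly disconnected, act on a smooth irreducible variety $X$. For $Y\in\fk$, let $\xi_Y$ be the corresponding vector field on $X$.

\begin{definition}
\label{def:discriminant}
The action is \emph{\'etale} if it has an open orbit and $\dim K=\dim X$. Its \emph{discriminant} $\Delta(K,X)$ is then the divisor of zeros of the section
\[
\xi_{Y_1}\wedge\cdots\wedge\xi_{Y_n}\quad\text{of}\quad \Lambda^nTX,
\]
where $Y_1,\ldots,Y_n$ is any basis of $\fk$.
\end{definition}

The support of $\Delta(K,X)$ is the complement of the open orbit, and the open orbit is a single $K^0$--orbit with finite isotropy groups. Since $g\in K$ carries $\xi_Y$ to $\xi_{\Ad(g)Y}$, it multiplies the section by a constant. Hence $\Delta(K,X)$ is $K$--invariant. By Theorem \ref{thm:saito}, linear free divisors are exactly the reduced discriminants of \'etale representations.

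\subsection{Homogeneous bundles}

For a closed subgroup $M\subseteq K$ acting on a variety $F$, we write $K\times_MF$ for the associated bundle over $K/M$.

\begin{lemma}
\label{lemma:fiber}
Let $K$ have an \'etale action on $X$. Let $\pi:X\to K/M$ be an equivariant morphism whose fiber $F$ over the base point is irreducible. Then:
\begin{enumerate}
\item
\label{enit:fiber1}
$X\cong K\times_MF$, and the action of $M$ on $F$ is \'etale.
\item
\label{enit:fiber2}
The action map $K\times F\to X$ pulls $\Delta(K,X)$ back to $K\times\Delta(M,F)$.
\item
\label{enit:fiber3}
$\Delta(K,X)$ is reduced if and only if $\Delta(M,F)$ is. The $K$--orbits of components of $\Delta(K,X)$ are in bijection with the $M$--orbits of components of $\Delta(M,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As for any equivariant morphism to $K/M$, the action map $K\times F\to X$ is a principal $M$--bundle. Thus $X\cong K\times_MF$, and $F$ is smooth of dimension $\dim M$. The open orbit meets $F$ in an open $M$--orbit. This gives \eqref{enit:fiber1}.

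For $x\in F$, the map $\fk\to T_xX$ sends $\fm$ into $T_xF$, and it induces the identity on $\fk/\fm\cong T_xX/T_xF$. Its determinant is therefore that of $\fm\to T_xF$. So $\Delta(K,X)$ restricts on $F$ to $\Delta(M,F)$, and \eqref{enit:fiber2} follows from $K$--invariance.

The action map is smooth and surjective, so a divisor on $X$ is reduced if and only if its pullback is. Moreover, $C\mapsto K\times_MC$ is an inclusion-preserving bijection from the $M$--stable hypersurfaces in $F$ to the $K$--stable hypersurfaces in $X$. The minimal stable hypersurfaces are the unions of the orbits of components of the discriminant. This proves \eqref{enit:fiber3}.
\end{proof}

\begin{lemma}
\label{lemma:irreducibleE}
Let $E\neq0$ be an irreducible \'etale representation of a reductive group $L$. Then $\Delta(L,E)\neq0$, and $L$ permutes its components transitively.
\end{lemma}

\begin{proof}
The discriminant is defined by a homogeneous polynomial of degree $\dim E>0$. Suppose that its components form more than one orbit, and let $f_1,f_2$ be reduced equations for the unions of two of these orbits. Then
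\[
\varphi=f_1^{\deg f_2}/f_2^{\deg f_1}
\]
is a nonconstant rational function, homogeneous of degree $0$, and $\varphi\circ g=\chi(g)\varphi$ for some character $\chi$ of $L$.

The linear form $d\chi$ on $\fl$ is $\Ad(L)$--invariant. By complete reducibility, it is determined by its restriction to the invariant subspace $\fl^L$. By Schur's lemma, each element of $\fl^L$ acts on $E$ as a scalar, so its vector field annihilates $\varphi$. Hence $d\chi=0$. Then $\varphi$ is constant on the open $L^0$--orbit, a contradiction.
\end{proof}

\subsection{An open vector bundle}

We now let $K$ act on an affine space $A$ by affine transformations, and call this an \emph{affine action}. The space $\vec A$ of translations is then a $K$--module. For a submodule $W\subseteq\vec A$, the quotient $A/W$ is again an affine space with an affine action. If $K$ is reductive, then it fixes a point of $A$: by complete reducibility, the constants have a $K$--stable complement among the affine functions on $A$, and that complement has a single common zero.

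The following lemma will end our induction. It is the only step of the induction that makes essential use of the discriminant being reduced.

\begin{lemma}
\label{lemma:laststep}
Let $K$ have an \'etale affine action on $A$ whose discriminant $D$ is nonzero and reduced. Let $W\subset\vec A$ be a maximal proper submodule, $\pi:A\to B=A/W$ the projection, and $\Omega_B$ the open orbit in $B$. Suppose that
\begin{equation}
\label{eqn:pulledback}
D=\pi^{-1}(B\setminus\Omega_B).
\end{equation}
Then $A\cong K\times_LE$ for a reductive subgroup $L$ and a nonzero irreducible $L$--module $E$.
\end{lemma}

\begin{proof}
Let $K=R\rtimes L$ be a Levi decomposition. We first show that $R$ acts trivially on $B$. The $R$--invariants of the irreducible module $\vec B$ form a nonzero submodule, so $R$ acts trivially on $\vec B$. Hence $R$ acts on $B$ by translations. These translations form a closed subgroup of $\vec B$, that is, a linear subspace. It is a $K$--submodule because $R$ is normal. It is not all of $\vec B$, since $\Omega_B\neq B$ by \eqref{eqn:pulledback}. So it is zero.

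Take a fixed point of $L$ as the origin of $A$, and write $A=E\oplus W$ with $E$ an $L$--submodule. Then $\pi$ identifies $E$ with $B$. As $K$ acts on $B$ through $L$, the $L$--module $E$ is irreducible and has an open orbit. Let $e\in E$ lie in that orbit. By \eqref{eqn:pulledback}, $e\notin D$, so $K_e$ is finite, and hence so is $L_e$. Therefore
\[
\dim L=\dim E\qquad\text{and}\qquad\dim R=\dim W.
\]

Compute the discriminant using a basis adapted to $\fk=\fl\oplus\fr$. The vector fields coming from $\fr$ take values in $W$, so the matrix is block triangular. Thus $D$ has the equation
\begin{equation}
\label{eqn:blocks}
(f_E\circ\pi)\cdot\delta,
\end{equation}
where $f_E$ defines $\Delta(L,E)$, and $\delta(a)$ is the determinant of the map $\fr\to W$, $Y\mapsto\xi_Y(a)$. By \eqref{eqn:pulledback}, the factor $f_E\circ\pi$ already vanishes on all of $D$. Any irreducible factor of $\delta$ would therefore occur at least twice in \eqref{eqn:blocks}. Since $D$ is reduced, $\delta$ is a nonzero constant.

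It follows that every $R$--orbit is open in its fiber of $\pi$, so that each fiber is a single $R$--orbit. The isotropy groups in $R$ are finite and unipotent, hence trivial. The $K$--equivariant morphism
\[
K\times_LE\cong R\times E\longrightarrow A,\qquad (u,e)\mapsto u\cdot e,
\]
is thus bijective. As $A$ is smooth, it is an isomorphism.
\end{proof}

\begin{theorem}
\label{thm:affine}
Let $K$ have an \'etale affine action on $A$ whose discriminant $D$ is nonzero and reduced. Then there are a reductive subgroup $L\subseteq K$, a nonzero irreducible $L$--module $E$, and a $K$--stable open set $U\subseteq A$ such that:
\begin{enumerate}
\item
\label{enit:aff1}
$U\cong K\times_LE$ as $K$--varieties.
\item
\label{enit:aff2}
$E$ is \'etale with reduced discriminant $D_E$, and $D\cap U\cong K\times_LD_E$.
\item
\label{enit:aff3}
The components of $D$ that meet $U$ form a single $K$--orbit.
\item
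\label{enit:aff4}
$A\setminus U$ is the union of the remaining components of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct $L$, $E$ and $U$ satisfying \eqref{enit:aff1}, by induction on $\dim A$. Since $D\neq0$, we have $\dim A>0$. Choose a maximal proper submodule $W\subset\vec A$, and let $\pi:A\to B=A/W$ be the projection. The image $\Omega_B=\pi(A\setminus D)$ is an open orbit in $B$, and $\pi^{-1}(B\setminus\Omega_B)\subseteq D$.

Fix $b\in\Omega_B$, and let $F=\pi^{-1}(b)$. This is an affine space with an affine action of $K_b$, and $\dim F<\dim A$. By Lemma \ref{lemma:fiber},
\[
\pi^{-1}(\Omega_B)\cong K\times_{K_b}F,
\]
and the action of $K_b$ on $F$ is \'etale with reduced discriminant.

If $\Delta(K_b,F)=0$, then $D$ does not meet $\pi^{-1}(\Omega_B)$. So \eqref{eqn:pulledback} holds, and by Lemma \ref{lemma:laststep} we may take $U=A$. If $\Delta(K_b,F)\neq0$, then by induction $F$ has a $K_b$--stable open subset $U_F\cong K_b\times_LE$, with $L$ reductive and $E$ nonzero and irreducible. We then take
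\[
U=K\cdot U_F\cong K\times_{K_b}(K_b\times_LE)\cong K\times_LE.
\]
This proves \eqref{enit:aff1}.

Applying Lemma \ref{lemma:fiber} to $U\to K/L$ gives \eqref{enit:aff2}. Together with Lemma \ref{lemma:irreducibleE}, it also gives \eqref{enit:aff3}.

For \eqref{enit:aff4}, observe that $U$ is an affine variety, being the quotient of $K\times E$ by a free action of the reductive group $L$. Let $D''$ be the union of the codimension one components of $A\setminus U$. Then $A\setminus D''$ is smooth and affine, and it contains $U$ as an open set whose complement has codimension at least two. The two affine varieties have the same regular functions, so $U=A\setminus D''$. Finally, $D''$ is a proper closed $K$--stable subset of $A$, so it lies in $D$. It is therefore the union of the components of $D$ that do not meet $U$.
\end{proof}

\begin{example}
\label{ex:parabola}
For affine actions we may have $U=A$ and yet $K\neq L$. The maps
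\[
(x,y)\mapsto(tx+s,\ t^2y+2stx+s^2),\qquad t\in\C^*,\ s\in\C,
\]
form a group $K$ acting on $\C^2$ with discriminant $y=x^2$. Here $\C^2\cong K\times_L\C$, where $L$ is the torus $s=0$ acting on the $y$--axis.
\end{example}

\section{The main theorems}
\label{sec:main}

Let $D\subset V$ be a linear free divisor with group $G$.

\begin{theorem}
\label{thm:structure}
The irreducible components $D_1,\ldots,D_r$ of $D$ can be numbered so that there is a $G$--equivariant isomorphism
\[
V\setminus(D_2\cup\cdots\cup D_r)\cong G\times_LE,
\]
where $L\subseteq G$ is reductive and $E$ is an irreducible $L$--module. It identifies $D_1\setminus(D_2\cup\cdots\cup D_r)$ with $G\times_LD_E$, where $D_E\subset E$ is a reductive linear free divisor whose group is the image of $L^0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:saito}, the action of $G$ on $V$ is \'etale with discriminant $D$. Apply Theorem \ref{thm:affine}. Since $G$ is connected, each orbit of components is a single component. The reduced discriminant $D_E$ is a linear free divisor with the stated group, by Theorem \ref{thm:saito}.
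\end{proof}

Thus every linear free divisor has a component which, away from the other components, is locally the product of a reductive linear free divisor and a smooth germ. If $G$ is solvable, then $L$ is diagonalizable and $\dim E=1$. In that case $D_1\setminus(D_2\cup\cdots\cup D_r)$ is a single orbit, and in particular is smooth.

\begin{remark}
When $G$ is reductive, a bundle structure as in Theorem \ref{thm:structure} follows from Luna's slice theorem \cite{Luna}, and any component may serve as $D_1$. For general $G$ the choice of $D_1$ matters (Example \ref{ex:choice}).
\end{remark}

The behavior in Example \ref{ex:parabola} cannot occur for a linear action, because the origin is fixed.

\begin{corollary}
\label{cor:transitive}
If $\GL(V)_D$ permutes the components of $D$ transitively, then $G$ is reductive and $V$ is an irreducible $\GL(V)_D$--module.
\end{corollary}

\begin{proof}
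Apply Theorem \ref{thm:affine} to $K=\GL(V)_D$. By parts \eqref{enit:aff3} and \eqref{enit:aff4}, we have $U=V$, so $V\cong K\times_LE$. The projection to $K/L$ sends $0\in V$ to a $K$--fixed point. Hence $K=L$, and $K$ is reductive. The derivative at $0$ of the equivariant isomorphism $V\cong E$ is an isomorphism of $K$--modules, so $V$ is irreducible.
\end{proof}

We can now answer Pike's question.

\begin{theorem}
\label{thm:irreducible}
For a linear free divisor $D\subset V$ with group $G$, the following are equivalent:
\begin{enumerate}
\item
\label{enit:irr1}
$D$ is irreducible.
\item
\label{enit:irr2}
$V$ is an irreducible $G$--module.
\item
\label{enit:irr3}
$(G\cap\SL(V))^0$ is semisimple.
\end{enumerate}
In particular, every irreducible linear free divisor is reductive.
\end{theorem}

\begin{proof}
Suppose \eqref{enit:irr1}. By Theorem \ref{thm:structure}, $V\cong G\times_LE$. As in the proof of Corollary \ref{cor:transitive}, it follows that $G=L$ and $V\cong E$, giving \eqref{enit:irr2}.

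If \eqref{enit:irr2} holds, then $G$ is reductive, and its center consists of scalars. This gives \eqref{enit:irr3}.

A connected semisimple group is perfect, so \eqref{enit:irr3} implies \eqref{enit:irr1} by Theorem \ref{thm:pike}.
\end{proof}

\section{Irreducible linear free divisors}
\label{sec:irreducible}

\subsection{The classification}

Theorem \ref{thm:irreducible} allows us to delete the word ``reductive'' from Theorem \ref{thm:gms}. We now make the resulting list explicit. Consider the three types below, where $m=\dim U_0$ and $c=1+\dim H_0$.
\[
\begin{array}{c|c|c|c|c|c}
\text{type} & H_0 & U_0 & m & c & \text{smallest solution}\\ \hline
\text{cubic} & \SL_2 & \Sym^3\C^2 & 4 & 4 & \emptyset\\
\text{quartic} & \SL_3 & \Sym^2\C^3 & 6 & 9 & (2)\\
\text{quintic} & \SL_5 & \Lambda^2\C^5 & 10 & 25 & (4)
\end{array}
\]
For a given type, a \emph{solution} is an unordered list $a=(a_1,\ldots,a_k)$ of integers $a_i\geq2$, with $k\geq0$, such that
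\begin{equation}
\label{eqn:markov}
m\,a_1\cdots a_k=c+\sum_{i=1}^k(a_i^2-1).
\end{equation}
To a solution we attach the representation
\[
V_a=U_0\otimes\C^{a_1}\otimes\cdots\otimes\C^{a_k}
\quad\text{of}\quad
G_a=\Gm\times H_0\times\SL_{a_1}\times\cdots\times\SL_{a_k}.
\]
Equation \eqref{eqn:markov} says that $\dim V_a=\dim G_a$.

\begin{theorem}
\label{thm:classification}
For each type and each solution $a$, the representation $V_a$ is \'etale, and its discriminant is an irreducible linear free divisor. Every irreducible linear free divisor other than $\{0\}\subset\C$ is linearly isomorphic to exactly one of these.
\end{theorem}

\begin{proof}
Entries equal to $1$ affect neither \eqref{eqn:markov} nor $V_a$, so we insert and delete them freely. As an equation for $a_i$, \eqref{eqn:markov} reads $q_i(a_i)=0$, where
\[
q_i(t)=t^2-P_it+C_i,\qquad P_i=m\prod_{j\neq i}a_j,\qquad C_i=c-1+\sum_{j\neq i}(a_j^2-1)>0.
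\]
The other root $a_i'=P_i-a_i=C_i/a_i$ is a positive integer. Replacing $a_i$ by $a_i'$ gives another solution, and we call this a \emph{move}.

The castling transforms of $V_a$ are given exactly by the moves. Indeed, suppose that $V_a$ is written as in \eqref{eqn:castling} with $j\geq2$. Then $\SL_j$ is a simple factor acting by a multiple of its standard representation or of the dual. It is not $H_0$, so it is one of the $\SL_{a_i}$, and $d=P_i$. The case $j=1$ corresponds to an entry $a_i=1$. Replacing $U$ by $U^*$ does not change the image of $H$ up to conjugacy, since $U^*$ is the twist of $U$ by an automorphism of $H$.

Next we show that every solution can be taken to the smallest one by moves that decrease $\dim V_a$. For $k\leq1$ the solutions are $\emptyset,(3)$ in the cubic type, $(2),(4)$ in the quartic type, and $(4),(6)$ in the quintic type. In each case the two solutions differ by a move. Now let $k\geq2$ and $a_1\geq a_2\geq\cdots\geq a_k\geq2$. Then
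\[
q_1(a_2)\leq(k-2^{k-2}m)\,a_2^2+c-2\leq4(2-m)+c-2<0
\]
for each of the three pairs $(m,c)$. So $a_2$ lies strictly between the roots of $q_1$. Hence $a_1'<a_2\leq a_1$, and the move at $a_1$ decreases $\dim V_a$.

The smallest solutions give the last three representations of Theorem \ref{thm:gms}, while $(\GL_1,\C)$ has no castling transforms. By Theorems \ref{thm:gms} and \ref{thm:irreducible}, the $V_a$ give all remaining irreducible linear free divisors, and nothing else.

Finally, a divisor determines its group and the representation of that group. The type is read off from the unique simple factor that does not act by a multiple of a standard representation or its dual. The list $a$ is read off from the other simple factors.
\end{proof}

\begin{corollary}
\label{cor:ten}
In each dimension there are finitely many irreducible linear free divisors, up to linear isomorphism. There are exactly ten in dimensions $n\leq1000$, and their dimensions are
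\[
1,\ 4,\ 12,\ 12,\ 24,\ 40,\ 60,\ 132,\ 132,\ 552.
\]
\end{corollary}

\begin{proof}
Finiteness is clear, since $n=m\,a_1\cdots a_k$. By the proof of Theorem \ref{thm:classification}, each solution is reached from the smallest one by moves that increase $n$. Those with $n\leq1000$ are $\emptyset,(3),(3,11)$ in the cubic type, $(2),(4),(2,11),(4,23)$ in the quartic type, and $(4),(6)$ in the quintic type. Every other increasing move from one of these gives $n\geq1560$.
\end{proof}

The classification can be stated without reference to groups.

\begin{corollary}
\label{cor:degree}
Let $f\in\C[x_1,\ldots,x_n]$ be an irreducible homogeneous polynomial that defines a free divisor $D$ and cannot be written in fewer variables by a linear change of coordinates. Then $\deg f\geq n$. Equality holds if and only if $D$ is one of the divisors in Theorem \ref{thm:classification} or is $\{0\}\subset\C$.
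\end{corollary}

\begin{proof}
The graded module of logarithmic vector fields has a homogeneous basis. By Saito's criterion \cite[(1.8)]{Saito}, the degrees of the coefficients of the $n$ basis elements add up to $\deg f$. A logarithmic vector field with constant coefficients annihilates $f$, so by hypothesis there is no nonzero one. Hence $\deg f\geq n$, with equality exactly when $D$ is a linear free divisor.
\end{proof}

\begin{remark}
The three smallest solutions are the representations that parametrize cubic, quartic and quintic \'etale algebras, with generic isotropy groups $S_3$, $S_4$ and $S_5$ modulo the kernel \cite{WY}. Theorem \ref{thm:classification} shows that admitting non-reductive groups produces no further \'etale representation with reduced irreducible discriminant.
\end{remark}

\subsection{The logarithmic comparison theorem}

A divisor $D$ satisfies the \emph{logarithmic comparison theorem} if the inclusion $\Omega^\bullet(\log D)\hookrightarrow\Omega^\bullet(*D)$ of complexes of analytic sheaves is a quasi-isomorphism. It is \emph{locally weakly quasihomogeneous} if each of its points has local analytic coordinates, with nonnegative weights, in which $D$ has a weighted homogeneous equation of positive degree. Such a divisor is \emph{strongly Euler homogeneous}: at each point $p\in D$, a local equation $f$ satisfies $\xi(f)=f$ for a vector field $\xi$ vanishing at $p$.

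\begin{theorem}[{\cite[Remark 1.7.4]{Narvaez}, \cite[Theorem 3.14]{CMN}}]
\label{thm:narvaez}
A locally weakly quasihomogeneous free divisor satisfies the logarithmic comparison theorem.
\end{theorem}

Let $V$ be an \'etale representation of a connected group $G$ with reduced discriminant $D$. For $p\in V$, the normal space $N_p=V/(\g\cdot p)$ is a $G_p$--module, and it is nonzero exactly when $p\in D$. Consider the following condition.
\begin{equation}
\label{eqn:W}
\parbox{0.8\textwidth}{For each $p\in D$ there is a homomorphism $\lambda:\Gm\to G_p$ whose weights on $N_p$ are nonnegative and not all zero.}
\end{equation}
It depends only on the image of $G$, since a power of any cocharacter of the image lifts to $G$. The next lemma is essentially the criterion of \cite[\S2.4]{GMS}.

\begin{lemma}
\label{lemma:weights}
If \eqref{eqn:W} holds, then $D$ is locally weakly quasihomogeneous.
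\end{lemma}

\begin{proof}
Let $f$ define $D$, with $f\circ g=\chi(g)f$ for $g\in G$. Fix $p\in D$ and $\lambda$ as in \eqref{eqn:W}. Choose a $\lambda$--stable complement $N$ of $\g\cdot p$ in $V$, and a complement $\fm$ of $\g_p$ in $\g$. The map $(Y,v)\mapsto\exp(Y)(p+v)$ on $\fm\times N$ is a chart at $p$, in which $D$ has the equation $f(p+v)$. Give the coordinates on $\fm$ weight zero, and those on $N$ their $\lambda$--weights. Since
\[
f(p+\lambda(t)v)=\chi(\lambda(t))\,f(p+v),
\]
this equation is weighted homogeneous, of some degree $e\geq0$.

If $e=0$, the equation does not involve the coordinates of positive weight. Differentiation along one of them is then a logarithmic vector field whose value at $p$ is not in $\g\cdot p$. This contradicts Theorem \ref{thm:saito}, so $e>0$.
\end{proof}

\begin{lemma}
\label{lemma:castlingW}
Suppose that both representations in \eqref{eqn:castling} are \'etale with reduced discriminant. If one of them satisfies \eqref{eqn:W}, then so does the other.
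\end{lemma}

\begin{proof}
By symmetry, assume that the second satisfies \eqref{eqn:W}. Let $G=H\times\GL_j$, and let $p:\C^j\to U$ lie in the discriminant.

Suppose first that $p$ is not injective, and write $\C^j=\ker(p)\oplus C$. Let $\lambda(t)\in\GL_j$ act by $t^{-1}$ on $\ker(p)$ and trivially on $C$. Then $\lambda$ fixes $p$, and acts on $\Hom(\ker(p),U)$ and $\Hom(C,U)$ with weights $1$ and $0$, respectively. We have $\h\cdot p\subseteq\Hom(C,U)$ and $\gl_j\cdot p=\Hom(\C^j,\im(p))$. So the weight $1$ part of $N_p$ is $\Hom(\ker(p),U/\im(p))$, which is nonzero because $j<d$.

Now suppose that $p$ is injective, with image $P\in\Gr(j,U)$. Projection to $H$ identifies $G_p$ with $H_P$, and it identifies $N_p$ with the normal space at $P$ to the $H$--orbit of $P$ in $\Gr(j,U)$. Choose $p':\C^{d-j}\to U^*$ with image $P^\perp$. Since $P\mapsto P^\perp$ is an $H$--equivariant isomorphism of Grassmannians, the isotropy group of $p'$ and its normal representation are isomorphic to those of $p$. In particular $N_{p'}\neq0$, and a cocharacter as in \eqref{eqn:W} for $p'$ gives one for $p$.
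\end{proof}

\begin{lemma}
\label{lemma:baseW}
The four representations in Theorem \ref{thm:gms} satisfy \eqref{eqn:W}.
\end{lemma}

\begin{proof}
We use the graded form of the Slodowy slice argument. The four representations arise from $\Z$--gradings $\fs=\bigoplus_i\fs_i$ of the simple Lie algebras of types $A_1$, $G_2$, $F_4$ and $E_8$ (see \cite{Kac,WY}). In each case $V=\fs_1$, and the group is the connected subgroup $S_0$ of the adjoint group with Lie algebra $\fs_0$. Let $\eta\in\fs_0$ be the element with $\ad(\eta)=2i$ on $\fs_i$.

For $p=0$ we take for $\lambda$ the scalars. For $p\neq0$, the graded Jacobson--Morozov theorem \cite{Kac} gives an $\mathfrak{sl}_2$--triple $(p,h,q)$ with $h\in\fs_0$ and $q\in\fs_{-1}$. The element $\eta-h$ is semisimple with integer eigenvalues, and it commutes with $p$. It therefore defines a cocharacter $\lambda$ of $S_0$ fixing $p$. By the representation theory of $\mathfrak{sl}_2$,
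\[
\fs_1=[\fs_0,p]\oplus\big(\fs_1\cap\ker\ad(q)\big),
\]
and the eigenvalues of $h$ on $\ker\ad(q)$ are at most $0$. So all weights of $\lambda$ on $N_p$ are at least $2$.
\end{proof}

\begin{theorem}
\label{thm:lct}
Let $D$ be an irreducible linear free divisor. Then:
\begin{enumerate}
\item
\label{enit:lct1}
$D$ is locally weakly quasihomogeneous, and hence strongly Euler homogeneous.
\item
\label{enit:lct2}
$D$ satisfies the logarithmic comparison theorem.
\item
\label{enit:lct3}
The roots of the $b$--function of $D$ are symmetric about $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:irreducible}, $D$ is reductive. By Theorem \ref{thm:gms} and Lemmas \ref{lemma:castlingW} and \ref{lemma:baseW}, it satisfies \eqref{eqn:W}. Lemma \ref{lemma:weights} gives \eqref{enit:lct1}, and Theorem \ref{thm:narvaez} then gives \eqref{enit:lct2}. Granger and Schulze \cite{GS} proved \eqref{enit:lct3} for every reductive linear free divisor.
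\end{proof}

All three statements can fail for a reducible linear free divisor in $\C^5$ \cite{dV}.

\section{Examples}
\label{sec:examples}

Our first example shows that not every component can serve as $D_1$ in Theorem \ref{thm:structure}.

\begin{example}
\label{ex:choice}
Let $D\subset\C^3$ be defined by $x(xz-y^2)$. Its group (see \cite[Example 5.9]{Pike}) consists of the matrices
\[
\begin{pmatrix}a&0&0\\ b&c&0\\ b^2/a&2bc/a&c^2/a\end{pmatrix},\qquad ac\neq0.
\]
The set $\{x\neq0\}$ is a homogeneous line bundle over the orbit $\{x\neq0,\ xz=y^2\}$.

In contrast, $U=\{xz\neq y^2\}$ is not a homogeneous vector bundle. Its only closed orbit is that of $(0,1,0)$, and the character $c$ is trivial on the isotropy group $L$ of this point. If $U$ were a homogeneous vector bundle, it would map equivariantly to $G/L$, so that $c$ would be trivial on every isotropy group in $U$. But $(1,0,1)$ is fixed by the element with $(a,b,c)=(1,0,-1)$.
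\end{example}

Next we show that the finiteness in Corollary \ref{cor:ten} fails as soon as there are two components. The representations used are truncations of the classical tensor density modules of the Witt algebra. The resulting hypersurfaces are relatives of the Cayley hypersurfaces of Eastwood and Ezhov \cite{EE}.

Let $n\geq5$, let $e_0,\ldots,e_{n-1}$ be the standard basis of $\C^n$, and put $e_j=0$ for $j\geq n$. For $\beta\in\C\setminus\Q$, define endomorphisms $N$ and $A_i$, $i\geq1$, by
\[
Ne_j=je_j,\qquad A_ie_j=c_{i,j}\,e_{i+j},\qquad\text{where}\quad c_{i,j}=j-(n-1-i)\beta.
\]
Then $A_i=0$ for $i\geq n-1$, and $c_{i,j}\neq0$ for $1\leq i\leq n-2$. A direct computation gives
\[
[N,A_i]=iA_i\qquad\text{and}\qquad[A_i,A_k]=(k-i)A_{i+k}.
\]
Hence $I,N,A_1,\ldots,A_{n-2}$ are a basis of an $n$--dimensional solvable Lie algebra $\g_\beta$.

\begin{proposition}
\label{prop:moduli}
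For each $\beta\in\C\setminus\Q$, the Lie algebra $\g_\beta$ defines a linear free divisor $D_\beta\subset\C^n$ with two irreducible components. The germs $(D_\beta,0)\subset(\C^n,0)$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Write $x=\sum x_je_j$. Of the vectors $x,Nx,A_1x,\ldots,A_{n-2}x$, only the first has an $e_0$--component. Their determinant is therefore $x_0g$, where $g$ is the determinant of the last $n-1$ vectors in the coordinates $1,\ldots,n-1$. Modulo $x_0$ this smaller matrix is triangular, and
\[
g\equiv c_{1,1}c_{2,1}\cdots c_{n-2,1}\,x_1^{n-1}\pmod{x_0}.
\]
So $x_0$ does not divide $g$. The variable $x_{n-1}$ occurs only in the last entry of $Nx$, and the cofactor of that entry is triangular. Hence
\[
g=\pm(n-1)\,c_{1,0}c_{2,0}\cdots c_{n-2,0}\,x_0^{n-2}x_{n-1}+g_0(x_0,\ldots,x_{n-2}).
\]
In any factorization of $g$, one factor does not involve $x_{n-1}$. That factor divides $x_0^{n-2}$, and so is constant. Thus $g$ is irreducible, and Theorem \ref{thm:saito} gives the first statement.

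Suppose that $(D_\beta,0)$ and $(D_{\beta'},0)$ are isomorphic by a germ of automorphism of $(\C^n,0)$. As both divisors are cones, the linear part $\phi$ of this automorphism maps $D_\beta$ to $D_{\beta'}$. So $\phi$ conjugates $\g_\beta$ to $\g_{\beta'}$. The nilpotent elements of $\g_\beta$ form the span $\fn_\beta$ of the $A_i$, and $\fn_\beta^k\,\C^n$ is spanned by $e_k,\ldots,e_{n-1}$. Hence $\phi$ preserves the flag formed by these subspaces.

Both Lie algebras are graded subspaces of $\gl_n$ for the grading by $\ad(N)$. Passing to the associated graded, we see that the diagonal part of $\phi$ also conjugates $\g_\beta$ to $\g_{\beta'}$. It takes $A_1$ and $A_2$ for $\beta$ to multiples of $A_1$ and $A_2$ for $\beta'$. The quantity
\[
\frac{c_{2,0}\,c_{1,2}}{c_{2,1}\,c_{1,0}}=\frac{n-3}{n-2}\cdot\frac{2-(n-2)\beta}{1-(n-3)\beta}
\]
is unchanged by diagonal conjugation and by rescaling $A_1$ and $A_2$. For $n\geq5$ it is an injective function of $\beta$. Hence $\beta=\beta'$.
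\end{proof}

The bound $n\geq5$ is optimal, since there are only finitely many linear free divisors in dimensions at most $4$ \cite{GMNS}. Torielli \cite{Torielli} proved that reductive linear free divisors are formally rigid. By Theorem \ref{thm:irreducible}, his result applies to all irreducible ones.

Finally, we turn to the functions from which Pike derived Theorem \ref{thm:pike}. Let a connected group $G$ act linearly on $V$ with an open orbit $\Omega$. An \emph{additive relative invariant} is a rational function $h$ such that $h(gv)-h(v)=\Phi(g)$ on $\Omega$, for some homomorphism $\Phi:G\to(\C,+)$. The function $h$ is determined by $\Phi$ up to an additive constant. Conjecture 3.16 of \cite{Pike} asserts that the space of such $\Phi$ has a basis for which each corresponding $h$ has a power of one irreducible polynomial as its denominator. This is not always so.

\begin{example}
\label{ex:additive}
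On $\C^6$ with coordinates $x,y,u,w,p,q$, the maps that fix $x$ and $y$ and send
\[
u\mapsto u+ax,\quad w\mapsto w+by,\quad p\mapsto p+aw+cy,\quad q\mapsto q+bu+dx
\]
form a nonabelian unipotent group $R$ of dimension $4$. It commutes with the torus $T$ that scales $(x,u,q)$ and $(y,w,p)$ independently. The group $G=T\times R$ acts simply transitively on $\Omega=\{xy\neq0\}$. The functions
\[
h_1=\frac ux,\qquad h_2=\frac wy,\qquad h_3=\frac{xp+yq-uw}{xy}
\]
are $T$--invariant, and $R$ changes them by the constants $a$, $b$ and $c+d-ab$, respectively. So they are additive relative invariants, and their homomorphisms are linearly independent.

Any homomorphism $G\to(\C,+)$ is trivial on $T$ and on $[R,R]\neq\{e\}$, so the space of these homomorphisms has dimension exactly $3$. Every basis of it therefore contains an element corresponding to a function
\[
\alpha_0+\alpha_1h_1+\alpha_2h_2+\alpha_3h_3,\qquad\alpha_3\neq0.
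\]
Written over the denominator $xy$, this function has a numerator containing the term $-\alpha_3uw$. That numerator is divisible by neither $x$ nor $y$, so the denominator in lowest terms is $xy$.
\end{example}

\end{document}
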